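# Woven braids: a Markov theorem for all links and the cost of weaving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneissler proved that every braid is conjugate to a woven braid, and gave a Markov theorem for woven braids that close to knots. We extend his Markov theorem to all links. We also determine the order of growth of the shortest woven conjugate. It is linear on at most three strands, and exponential for almost all braids on four or more. Finally, we show that a knot with $c$ crossings has a diagram made of two simple arcs with $O(1.303^c)$ crossings, and a woven representative of length $O(1.696^c)$. The best previous bound for two-arc diagrams was $0.31\cdot1.558^c$.

## 1. Introduction

Braid words are read from left to right, and $B_s\subset B_n$ uses the first $s$ strands. We write $P_n$ for the pure braid group, $\Delta^2$ for the full twist, and $|\beta|$ for word length in the $\sigma_i^{\pm1}$. Let $F_s$ be the kernel of the map $P_s\to P_{s-1}$ that deletes the last strand. It is free on the elements
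$$A_{js}=\sigma_{s-1}\cdots\sigma_{j+1}\sigma_j^2\sigma_{j+1}^{-1}\cdots\sigma_{s-1}^{-1},\qquad j<s.$$
Links are oriented.

A *type* is a tuple $(n_1,\dots,n_k)$ of positive integers with sum $n$. Put $s_i=n_1+\dots+n_i$, call $\{s_{i-1}+1,\dots,s_i\}$ the $i$-th *block*, and let $\pi_i=\sigma_{s_{i-1}+1}\cdots\sigma_{s_i-1}$. Following Kneissler [Kn], a braid is *woven* if it has the form
$$\omega=\pi_1\cdots\pi_k\,f_1\cdots f_k,\qquad f_i\in F_{s_i}.$$
Its closure is a *web*. Expanding this expression in the $\sigma_j$ and freely reducing gives the *tight word* of $\omega$. The length of that word is the *length* of $\omega$ and of the web.

### Previous results

Kneissler [Kn, Theorem 1] proved that every conjugacy class of $B_n$ contains a woven braid. The representation of knots by such braids goes back to Makanin [Ma]. For $k=1$, Kneissler described conjugacy between woven braids and proved a Markov theorem [Kn, Theorem 2]. He suggested that this should extend to links with additional moves, and left that open.

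Kneissler gave no length bounds, but observed that the webs of least index are surprisingly short for small knots. Combing an individual pure braid can increase its length exponentially [GS]. That result does not bound the minimum over a conjugacy class.

For a knot $K$, let $\mathrm{cr}_2(K)$ be the least number of crossings in a diagram made of two simple arcs. Such diagrams are closely related to webs [EHLN]. The best bound known to us in terms of the crossing number $c$ is Belousov's computer-assisted estimate
$$\mathrm{cr}_2(K)\le0.31\cdot1.558^{c}\qquad(c>10)$$
from [Be]. He expects that his method cannot go below $O(1.49^c)$.

### New results

Section 2 defines four explicit moves I, II, C and E on woven braids. For knots, I and II are Kneissler's moves, C is trivial, and E does not occur.

**Theorem A.**

1. If two woven braids with $n$ strands and $k$ components are conjugate, then one is obtained from the other by at most $\binom k2$ moves E, then at most $n-k$ moves C, then $k$ moves I.
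2. Two woven braids have isotopic closures if and only if they are related by the moves I, II, C, E and their inverses.

Let $W(\beta)$ be the least length of a woven conjugate of $\beta$. Let $w_m\in B_n$ be a product of $m$ independent uniform elements of $\{1,\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}\}$.

**Theorem B.**

1. For each $n$ there is $C_n$ with $W(\beta)\le C_n^{|\beta|+1}$ on $B_n$. For $n\le3$, $W(\beta)=O(|\beta|+1)$.
2. For each $n\ge4$ there is $\lambda>1$ such that, with probability tending to $1$, we have $W(\Delta^{2j}w_m)\ge\lambda^m$ for all $j\in\mathbb Z$.

Let $\mu=1.3021\ldots$ be the positive root of $\mu^6=\mu^4+2$.

**Theorem C.** A knot $K$ with crossing number $c$ satisfies
$$\mathrm{cr}_2(K)\le\mu^{c+O(\sqrt c)}=O(1.303^c).$$
It is represented by a web with $O(1.303^c)$ strands and length $O(1.696^c)$.

By the conversions in [Be, Corollaries 1 and 2], this also improves the bound for meander diagrams from $O(1.558^c)$ to $O(1.303^c)$. The bound for potholder diagrams improves from $O(2.43^c)$ to $O(1.696^c)$.

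**Corollary D.** For each $n\ge4$ there are knots $K_m$ of braid index $n$ and crossing number $O(m)$ whose $n$-strand webs all have length at least $\lambda^m$, but which have webs of length $O(m^{2n-2})$.

We do not decide whether $\mathrm{cr}_2$ has a polynomial bound in $c$.

## 2. The Markov theorem

Let $\partial_j\beta$ be the braid obtained by deleting the strand of $\beta$ that starts at position $j$. If that strand ends at $j'$, then $\partial_j(\beta\gamma)=\partial_j(\beta)\,\partial_{j'}(\gamma)$.

Fix a type. Call $\beta$ *adapted* if it has the same permutation as $\pi_1\cdots\pi_k$. For a braid preserving each block, let $\beta^{[i]}\in B_{s_i}$ be the braid formed by its first $s_i$ strands. This restriction is a homomorphism.

Fix an adapted $\beta$ and an index $i$, and write $a=s_{i-1}$, $b=s_i$ and $\beta'=\beta^{[i-1]}$. Let $Q_i$ be the kernel of the restriction $P_b\to P_a$. Define
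$$e_i(\beta)=\beta'^{-1}\,\partial_{a+1}(\beta^{[i]}).$$
If we write $\beta^{[i]}=\beta'\pi_if$, then $f\in Q_i$ and $e_i(\beta)=\partial_bf$. So $e_i(\beta)\in Q_i\cap P_{b-1}$, and it is trivial exactly when $f\in F_b$. Since $\pi_i$ commutes with $B_a$, we obtain
$$\beta\text{ is woven}\iff e_1(\beta)=\dots=e_k(\beta)=1.\tag{1}$$

Define an endomorphism of $Q_i$ by $\nabla(q)=\beta'^{-1}\partial_{a+1}(q)\beta'$. It maps $Q_i\cap P_s$ into $Q_i\cap P_{s-1}$ for $a<s\le b$. As $Q_i\cap P_a=1$, the map $\nabla^{n_i}$ is trivial. Therefore
$$\Sigma_i(q)=q\,\nabla(q)\,\nabla^2(q)\cdots\nabla^{n_i-1}(q)$$
is the unique solution $\kappa\in Q_i$ of $\kappa=q\nabla(\kappa)$. This is Kneissler's product formula, twisted by $\beta'$.

**Lemma 1.** For $\kappa\in Q_i$, we have $e_i(\kappa^{-1}\beta\kappa)=1$ if and only if $\kappa=\Sigma_i\big(f\,e_i(\beta)^{-1}\big)$ for some $f\in F_{s_i}$.

*Proof.* Conjugation by $\kappa$ leaves $\beta'$ unchanged, and strand $a+1$ of $\beta$ ends at $b$. With $e=e_i(\beta)$ this gives
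$$e_i(\kappa^{-1}\beta\kappa)=\beta'^{-1}\,\partial_{a+1}(\kappa)^{-1}\,\beta'e\,\partial_b(\kappa)=\nabla(\kappa)^{-1}e\,\partial_b(\kappa).$$
This is trivial exactly when $\partial_b\kappa=e^{-1}\nabla(\kappa)$. The right side lies in $P_{b-1}$, so the condition says that $\kappa=fe^{-1}\nabla(\kappa)$ for some $f\in F_b$. ∎

Starting from an adapted $\beta$, conjugate successively by $\Sigma_i(e_i^{-1})$ for $i=1,\dots,k$, computing each conjugator from the current braid. Step $i$ makes $e_i$ trivial and leaves $e_1,\dots,e_{i-1}$ unchanged. The result is a woven braid $\mathrm{wv}(\beta)$. **The total conjugator lies in $P_{n-1}$**, because the $i$-th conjugator lies in $P_{s_i-1}$.

The moves on a woven braid $\omega\in B_n$ are the following.

- **I.** Conjugate by $\Sigma_i(f)$, for some $i$ and some $f\in F_{s_i}$.
- **II.** Replace $\omega$ by $\omega\sigma_n^{\pm1}$.
- **C.** Conjugate by $\omega^{[i]}$ for some $i$. This cyclically permutes the factors of $\omega=(\pi_1f_1)\cdots(\pi_kf_k)$.
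- **E.** Replace $\omega$ by $\mathrm{wv}(\tau^{-1}\omega\tau)$, where $\tau$ is the positive permutation braid that interchanges two adjacent blocks and keeps the order within each.

Each move yields a woven braid. For E this is clear. For II the new type is $(n_1,\dots,n_k+1)$, and the deletion defining $e_k$ removes the new crossing.

Moves I and C conjugate by some $u\in B_{s_i}$ and preserve the permutation. They replace $e_j$ by $u^{-1}e_ju$ for $j>i$. For $j\le i$ they keep $e_j=1$: for I by Lemma 1, and for C because $\omega^{[i]}$ is unchanged.

**Proof of Theorem A.** (1) Let $\omega'=g^{-1}\omega g$. The permutation of $g$ takes the blocks of $\omega$ to those of $\omega'$. After at most $\binom k2$ moves E, we may assume that the types agree and that $g$ preserves each block.

The permutation of $g$ then commutes with that of $\omega$, so it rotates each block. The move C with index $i$ replaces $g$ by $(\omega^{[i]})^{-1}g$. This changes the rotation by one step on each of the first $i$ blocks and does not affect the others. Applying it fewer than $n_i$ times, for $i=k,\dots,1$ in turn, makes $g$ pure.

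Now suppose inductively that $g^{[i-1]}=1$, and put $\kappa=g^{[i]}\in Q_i$. Then $(\kappa^{-1}\omega\kappa)^{[i]}=\omega'^{[i]}$, so Lemma 1 gives $\kappa=\Sigma_i(f)$ with $f\in F_{s_i}$. The corresponding move I replaces $g$ by $\kappa^{-1}g$, whose restriction to the first $s_i$ strands is trivial. After $k$ steps, $g=1$.

(2) The moves preserve the link type. For the converse we use Markov's theorem [Bi]: braids with isotopic closures are related by conjugations and by moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}$ with $\beta\in B_n$. By part (1), it suffices to find woven conjugates of $\beta$ and $\beta\sigma_n^{\pm1}$ that differ by a move II.

List the cycles of $\beta$ with the one containing $n$ last. Their elements can be renumbered to give an adapted permutation, with $n$ keeping its number. So $\beta$ is conjugate to an adapted braid by an element of $B_{n-1}$. Applying $\mathrm{wv}$ gives a woven braid $\omega=h^{-1}\beta h$ with $h\in B_{n-1}$. Since $h$ commutes with $\sigma_n$, we have $h^{-1}(\beta\sigma_n^{\pm1})h=\omega\sigma_n^{\pm1}$. ∎

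The same proof applies to links with labelled components, if the labels are carried along by the moves.

## 3. The shortest woven conjugate

### Upper bounds

Deleting strands does not increase word length. For fixed $n$, the formulas of Section 2 therefore give a woven conjugate $\omega$ of $\beta$ with $|\omega|=O(|\beta|+1)$. Since $P_n$ has finite index in $B_n$, the pure part $f_1\cdots f_k$ has length $O(|\beta|+1)$ in the $A_{js}$.

To find its factor in $F_s$, restrict to the first $s$ strands and move the letters of $P_{s-1}$ to the left. Each such letter acts on $F_s$ by one of finitely many automorphisms, and so multiplies length by a bounded factor. This gives the exponential bound.

For $n=3$ we have $P_3=\langle\Delta^2\rangle\times F_3$. A pure braid of length $\ell$ equals $\Delta^{2j}f=A_{12}^j\cdot(A_{13}A_{23})^jf$, where $|j|$ and the length of $f$ in $F_3$ are $O(\ell)$. The cases $n\le2$ are immediate. This proves Theorem B(1).

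### Runs

A *run* is a braid word with a marked strand that takes part in every crossing. The words $\pi_i$ and $f_i$ are runs. Subwords and free reductions of runs are runs. Hence **a tight word is a concatenation of at most $2n$ runs**.

Runs correspond to edge paths in the graph with vertices $1,\dots,n$ and two edges between each pair of consecutive vertices. Free reduction is removal of backtracking. The fundamental group of this graph at $n$ maps onto $F_n$. Both groups are free of rank $n-1$, so the map is an isomorphism. Consequently, a run from position $1$ to position $n$ represents a woven braid, and freely reduces to its tight word.

### A hyperbolic graph

Let $n\ge4$, and let $S$ be the sphere punctured at $1,\dots,n,\infty$. The group $B_n$ acts on the left on isotopy classes of essential curves in $S$, and $\Delta^2$ acts trivially.

Let $X$ be the graph whose vertices are multicurves with at least two components. Join two vertices when their intersection number is at most a fixed constant. There are finitely many orbits of vertices and $B_n$ is finitely generated, so we can choose the constant to make $X$ connected. Let $d$ be its metric and fix a vertex $x$.

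A *witness* is an essential subsurface to which every vertex has nonempty subsurface projection. We use the following theorem of Vokes [Vo, Corollary 1.5]. A connected graph of multicurves is Gromov hyperbolic if it is invariant under the mapping class group, adjacent vertices have bounded intersection number, no annulus is a witness, and no two witnesses are disjoint.

Every curve belongs to a vertex of $X$, so no annulus is a witness. A proper witness has only one essential boundary curve, and its complement contains no further curve. It is therefore the complement of a twice-punctured disc. Two such subsurfaces cannot be disjoint, since $2(n-1)>n+1$.

Thus $X$ is hyperbolic. With $(u|v)_z=\frac12(d(u,z)+d(v,z)-d(u,v))$, there is $\delta>0$ such that
$$(u|v)_z\ge\min\{(u|y)_z,(y|v)_z\}-\delta.\tag{2}$$

For $1\le p\le n$, let $S_p$ be $S$ with the puncture $p$ filled in. A vertex $y$ of $X$ gives a nonempty multicurve $y_p$ in $S_p$, because at most one of its components becomes inessential. Let $d_p(y,z)$ be the diameter of $y_p\cup z_p$ in the curve graph of $S_p$, which is the Farey graph if $n=4$.

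The function $d_p$ satisfies the triangle inequality, and $d_{g(p)}(gy,gz)=d_p(y,z)$. Distance in a curve graph is bounded in terms of intersection number [MM]. So for some constant $A$,
$$d_p(y,z)\le A\,(d(y,z)+1).\tag{3}$$

**Lemma 2.** The constant $A$ can be chosen so that the following holds. For each $h\in B_n$ and each run, there is $p$ such that $d_p(hvx,hv'x)\le A$ for all prefixes $v,v'$ of the run.

*Proof.* Let $a(v)$ be the position of the marked strand after $v$. The puncture $p=hv(a(v))$ does not depend on $v$.

Identify the surfaces $S_a$ with one another by sliding the remaining punctures along the real axis. A half twist exchanging $a$ and $a+1$ induces maps between $S_a$ and $S_{a+1}$, and under these identifications they are isotopic to the identity. So the maps $hv:S_{a(v)}\to S_p$ are all isotopic.

Each $(hvx)_p$ is therefore the image of one of the multicurves $x_1,\dots,x_n$ under a single homeomorphism. The union of these $n$ multicurves has bounded diameter. ∎

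**Lemma 3.** Let $g$ be an isometry of $X$ with $(g^{-1}x|gx)_x\le\varepsilon$ and $D:=d(x,gx)>2\varepsilon+3\delta$. For each vertex $y$ there is $t\in\mathbb Z$ such that
$$(g^ty\,|\,g^{t+2}y)_z\le3\varepsilon+3\delta\qquad\text{whenever }(x|gx)_z\le\varepsilon.$$

*Proof.* Call $u$ *ahead* if $(u|gx)_x>\varepsilon+\delta$. If $u$ is ahead, then (2) gives $(g^{-1}x|u)_x\le\varepsilon+\delta$. Hence
$$(x|gu)_{gx}\le\varepsilon+\delta,\qquad(gu|gx)_x\ge D-\varepsilon-\delta>\varepsilon+2\delta,\tag{4}$$
so $gu$ is ahead too.

Put $D'=D-2\varepsilon-2\delta>0$. If $u$ is ahead, then $d(gu,x)=d(u,g^{-1}x)\ge d(u,x)+D'$. If it is not, then $d(g^{-1}u,x)=d(u,gx)\ge d(u,x)+D'$. Distances are nonnegative, so the orbit of $y$ contains points of both kinds.

Choose $t$ so that $u=g^ty$ is not ahead but $gu$ is, and put $v=g^2u$. By (4) applied to $gu$, we have $(x|v)_{gx}\le\varepsilon+\delta$ and $(v|gx)_x>\varepsilon+2\delta$. As $u$ is not ahead, (2) gives $(u|v)_x\le\varepsilon+2\delta$. Therefore
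$$d(u,v)\ge d(u,x)+D+d(gx,v)-4\varepsilon-6\delta.$$
If $(x|gx)_z\le\varepsilon$, then
$$d(u,z)+d(z,v)\le d(u,x)+D+2\varepsilon+d(gx,v).$$
Subtracting proves the lemma. ∎

### Random braids

We use the positive drift theorem of Maher and Tiozzo [MT, Theorem 1.2]. It concerns a random walk on a countable group acting on a separable hyperbolic space, whose step distribution generates a non-elementary subgroup. Almost surely, the lower limit of distance divided by time is at least a positive constant.

Let $T_1<T_2<\cdots$ be the times at which $w_m$ is pure. Then $(w_{T_j})$ is a random walk whose steps generate $P_n$ as a semigroup. The group $P_n$ maps onto the pure mapping class group of $S_p$, which acts non-elementarily on its hyperbolic curve graph [MM]. So $d_p(x,w_{T_j}x)$ grows at least linearly in $j$.

The mean return time is $n!$, so $T_j/j\to n!$ and $T_{j+1}-T_j=o(j)$ almost surely. Using (3), we obtain $\eta>0$ such that
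$$\Pr\Big(\min_p d_p(x,w_mx)\ge\eta m\Big)\to1.\tag{5}$$
By Kingman's subadditive ergodic theorem, $d(x,w_mx)/m$ converges almost surely to a constant $\rho$. By (3) and (5), $\rho>0$.

In the next estimates, $o(m)$ is meant in probability. Put $g=w_m$ and $z_i=w_{\lfloor im/4n\rfloor}x$ for $0\le i\le4n$. Applying the drift law to the increments gives
$$d(x,gx)=\rho m+o(m),\qquad(x|gx)_{z_i}=o(m).\tag{6}$$

Split the walk into two halves, $g=ab$. The product $ba$ has the same distribution as $g$, so $(b^{-1}x|ax)_x=o(m)$. Both $(ax|gx)_x$ and $(b^{-1}x|g^{-1}x)_x$ equal $\rho m/2+o(m)$. Two applications of (2) now give
$$(g^{-1}x|gx)_x=o(m).\tag{7}$$

**Proof of Theorem B(2).** Fix $0<\theta<\min\{\rho/3,\ \eta/(100An)\}$ and put $\varepsilon=\theta m$. By (5), (6), (7) and equivariance, the following hold with probability tending to $1$:

- $g$ satisfies the hypotheses of Lemma 3;
- $(x|gx)_{z_i}\le\varepsilon$ for every $i$;
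- $d_p(z_i,z_{i'})\ge\eta m/(8n)$ for every $p$ and all $i\ne i'$.

Suppose that $\omega=h^{-1}\Delta^{2j}gh$ is woven, of length $L$. Apply Lemma 3 to $y=hx$. Replacing $h$ by $g^th$, we may assume $t=0$.

Write the tight word of $\omega$ twice, and let $v_0,\dots,v_{2L}$ be the prefixes of the result. The points $y_l=hv_lx$ lead from $y$ to $g^2y$ in steps of length at most a constant $D_0$.

We apply the usual logarithmic divergence argument. Repeated bisection using (2) gives
$$3\varepsilon+3\delta\ge(y|g^2y)_{z_i}\ge\min_l d(z_i,y_l)-D_0-\delta\lceil\log_22L\rceil.$$
So every $z_i$ is within $R=3\varepsilon+3\delta+D_0+\delta\lceil\log_22L\rceil$ of some $y_l$.

There are $4n+1$ points $z_i$ and at most $4n$ runs. Two of the points are therefore within $R$ of points $y_l$ belonging to the same run. Lemma 2 and (3) yield
$$\frac{\eta m}{8n}\le2A(R+1)+A=6A\theta m+2A\delta\log_2L+O(1).$$
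By the choice of $\theta$, $\log_2L$ is at least a fixed positive multiple of $m$ when $m$ is large. ∎

## 4. Short representatives of knots

Diagrams lie on $S^2$. Pushing crossings off the end of an arc is a known technique [Oz, AST], and rerouting along more general curves appears in the algorithm of [Be, §3]. Our gain comes from removing crossings in packets, eliminating the shortest loops beforehand, and a new count of the cost.

### Sweeping a diagram

Let $\alpha$ be a short arc of a knot diagram containing no crossings. Let $\gamma$ be the complementary arc, from $p$ to $q$.

Suppose the crossings are partitioned into *packets*. Each packet has two *feet*, which are simple subarcs of $\gamma$ that cross each other at the crossings of the packet and contain no other crossings. The parameter intervals of all the feet are disjoint. For example, every crossing could be its own packet.

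We process the feet one at a time. At each step we take either the first unprocessed foot and add it to an initial segment $L$ of $\gamma$, or the last one and add it to a terminal segment $R$. We maintain the property that no self-crossing of $\gamma$ lies on $L\cup R$. The arc $\alpha$ is never moved.

The points of $\alpha\cap\gamma$, including $p$ and $q$, cut $\alpha$ into *segments*. Let $\nu_L$ be the number of segments with exactly one endpoint in $L$, and define $\nu_R$ likewise. Initially both equal $1$.

**Lemma 4.** The next self-crossing of $\gamma$ beyond $L$ can be removed by rerouting the transverse strand along a simple detour disjoint from the rest of $\gamma$. With $L$ extended to just before that crossing, the detour crosses $\alpha$ only in segments counted by $\nu_L$, and at most once in each. The same holds for $R$.

*Proof.* Let $G$ be the union of $L$ and all segments with both endpoints in $L$. It is a connected graph, and it meets the rest of $\gamma$ only at the end of $L$.

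One boundary component $C$ of a thin regular neighbourhood of $G$ meets $\gamma$. It does so exactly once, just before the crossing. It meets $\alpha$ only in segments counted by $\nu_L$, at most once in each.

Cut $C$ open where it meets $\gamma$, and cut the transverse strand open at the crossing. Join the loose ends by two short arcs, one on each side of $\gamma$. Make the resulting detour an overpass if the transverse strand was the overstrand, and an underpass otherwise. Rerouting an overpass or underpass preserves the knot type. ∎

When the first foot of a packet is processed, we remove its crossings in order by Lemma 4. The detours become part of the second foot. When that foot is processed later, it has no self-crossings of $\gamma$ on it, and we simply add it to $L$ or $R$. At the end, both $\alpha$ and $\gamma$ are simple.

For a foot $f$, let $\nu(f)$ be the value of $\nu_L$ or $\nu_R$, according to the side of $f$, just after $f$ is processed. Let $f^-$ be the previous foot on that side, with $\nu(f^-)=1$ if there is none. Let $f^*$ be the other foot of the same packet.

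**Lemma 5.** We have
$$\nu(f)\le\begin{cases}\nu(f^-)&\text{if $f$ is processed before }f^*,\\ \nu(f^-)+2\nu(f^*)&\text{otherwise.}\end{cases}\tag{8}$$
The final number of crossings is at most the initial number times $\max_f\nu(f)$.

*Proof.* The points that a detour adds to $\alpha\cap\gamma$ lie outside $L\cup R$, so the detour changes neither $\nu_L$ nor $\nu_R$. This proves the first case and, with Lemma 4, the last assertion.

Now let $f$ be a second foot. All its intersections with $\alpha$ were created inside the $\nu(f^*)$ segments that were counted when processing of $f^*$ began. They therefore form at most $\nu(f^*)$ groups of consecutive points on $\alpha$.

Later detours cross only segments with an endpoint in $L\cup R$. So they do not split these groups before $f$ is processed. Adding $f$ to one side raises the count of that side by at most $2$ per group, and leaves the count of the other side unchanged. ∎

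The coefficient $2$ in (8) does not depend on the size of the packet.

### Eliminating short loops

The *Gauss word* of a diagram with $c$ crossings is the cyclic word of length $2c$ that lists the crossings along the knot. By the Jordan curve theorem, an even number of letters lies between the two occurrences of any letter.

Call a subword *closed* if it contains both occurrences of each of its letters. Call the diagram *prime* if it has no proper nonempty closed subword. A diagram that is not prime is a connected sum of two smaller diagrams.

**Lemma 6.** A prime diagram with $c\ge5$ crossings can be changed into an equivalent diagram with $O(c)$ crossings, divided into packets, with the following property. The feet can be given distinct positions in $\{1,\dots,2c\}$, increasing along $\gamma$, so that the two positions of each packet differ by at least $5$.

*Proof.* A *curl* is a subword $axya$, with *apex* $a$ and *inner letters* $x,y$. By primeness $x\ne y$, so the curl traces a simple loop.

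The two other half-edges at $a$ leave on the same side of this loop. Call the opposite side its *inside*. The diagram meets the inside in a single arc from $x$ to $y$, which has no crossings by primeness. Hence the other occurrences of $x$ and $y$ are adjacent.

An inner letter is never an apex. By symmetry, suppose that $x$ is an apex. Then the word contains $axyax$ or $xzaxya$. The adjacency property forces one of the subwords
$$axyaxy,\qquad xyaxya,\qquad yxzaxyaz.$$
Each is closed and involves at most four crossings, a contradiction. Also, no letter is the apex of two curls, since that would force $c=3$.

Suppose that $axya$ and a different curl share the inner letter $x$. They use different occurrences of $x$, since otherwise $y$ would be an apex. The other occurrence of $x$ is adjacent to $y$, which is not an apex. So the two curls have the same inner pair.

An inner pair together with its one or two apexes therefore forms a *cluster*, and distinct clusters are disjoint. A neighbourhood of the closed insides of the curls of a cluster is a disc. It contains a two-string tangle with three or four crossings. Each string has at most one self-crossing and so is unknotted.

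Any tangle diagram can be changed by Reidemeister moves so that all its unknotted strings are simple [BM, Proposition 1, following Lee and Jin]. Do this in each cluster. Only finitely many tangle diagrams occur, so the new diagram has $O(c)$ crossings. Make each redrawn cluster a packet, with its two strings as feet. Make every other crossing its own packet.

Choose $\alpha$ outside the discs, and number the original Gauss word $1,\dots,2c$ starting there. The feet of a packet correspond to two disjoint subwords. Give the earlier foot the first position of its subword, and the later foot the last position of its subword.

For a cluster these positions differ by at least $5$, because the two subwords have at least six letters in total. For any other crossing, the number of letters in between is even and is neither $0$ nor $2$. ∎

### Counting

**Lemma 7.** Consider intervals of integers contained in a set of $t$ consecutive integers. Suppose that each contains at least six integers and that all their endpoints are distinct. Then
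$$\sum_{\mathcal S}2^{|\mathcal S|}\le\mu^t,$$
where $\mathcal S$ ranges over the families of pairwise disjoint intervals.

*Proof.* Put $r=1-\mu^{-2}$, so that $r\mu^6=2$. Scan the integers from left to right. On reaching a left endpoint, with probability $r$ select its interval and jump past it. Otherwise move on by one.

This selects the family $\mathcal S$ with probability $r^{|\mathcal S|}\mu^{-2a(\mathcal S)}$, where $a(\mathcal S)$ counts the left endpoints not covered by $\mathcal S$. Scanning from the right gives a second probability distribution $r^{|\mathcal S|}\mu^{-2b(\mathcal S)}$, where $b(\mathcal S)$ counts the uncovered right endpoints. By Cauchy–Schwarz,
$$\sum_{\mathcal S}r^{|\mathcal S|}\mu^{-a(\mathcal S)-b(\mathcal S)}\le1.$$
Since the endpoints are distinct, $a(\mathcal S)+b(\mathcal S)\le t-6|\mathcal S|$. The claim follows. ∎

**Proof of the bound on $\mathrm{cr}_2$ in Theorem C.** Two-arc diagrams can be summed at endpoints of their arcs, so $\mathrm{cr}_2$ is subadditive under connected sum. It therefore suffices to treat prime diagrams with $c\ge5$. Apply Lemma 6.

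Fix an integer offset $h$ with $0\le h<\lceil\sqrt c\rceil$. A foot at position $i\le c$ goes to $L$ at time $i$. A foot at position $i>c$ goes to $R$ at time $2c+1-i+h$. Process the feet in order of time, with $L$ first in case of a tie.

Call a packet *mixed* if its feet go to different sides. For a mixed packet $e$, let $g(e)\ge0$ be the difference between the times of its feet.

Unfolding (8) bounds $\nu(f)$ by a weighted count of backward routes from $f$. A route steps from a foot to the previous one on the same side, or jumps from a second foot to its partner. Each jump has weight $2$, and the route ends at $p$ or $q$, to which we assign time $0$.

Fix the set $E$ of mixed packets at which a route jumps. This determines the order of those jumps, and cuts the route into stretches that each stay on one side. The total duration of the stretches is at most $c+h-\sum_{e\in E}g(e)$.

A stretch from time $t'$ down to time $t$ is determined by its own jumps. These form a family of disjoint intervals in $(t,t']$. By Lemmas 6 and 7, the total weight of the choices for that stretch is at most $\mu^{t'-t}$. Summing over $E$ gives
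$$\nu(f)\le\mu^{c+h}\prod_{e\text{ mixed}}\big(1+2\mu^{-g(e)}\big).\tag{9}$$

There are at most $c$ mixed packets, and they do not depend on $h$. For each of them, $g(e)=|h-h_e|$ for some integer $h_e$. Moreover
$$\sum_{j\in\mathbb Z}\mu^{-|j|}=\frac{\mu+1}{\mu-1}<8.$$
Averaging over the offsets, we find one with $\sum_e\mu^{-g(e)}\le8\sqrt c$. For this offset, (9) gives $\nu(f)\le\mu^{c+\sqrt c}\exp(16\sqrt c)$ for every foot. Lemma 5 now gives $\mathrm{cr}_2(K)\le\mu^{c+O(\sqrt c)}$. ∎

### From two arcs to a web

Since $\mu^2<1.696$, the next lemma completes the proof of Theorem C. It is a direct version of the passage from meanders to braids in [EHLN].

**Lemma 8.** A knot with a two-arc diagram with $N$ crossings has a web with at most $4N+3$ strands and length at most $(N+1)(4N+3)$.

*Proof.* Let the arcs be $\gamma$, from $p$ to $q$, and $\alpha$. Close $\gamma$ by a parallel arc to a simple closed curve that crosses the interior of $\alpha$ in $2N$ points. Take this curve as the equator of $S^2$, with $\gamma$ running east.

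Realize the knot in $S^2\times\mathbb R\subset S^3$. Lift $\alpha$ with height decreasing from $q$ to $p$. Then lift $\gamma$ to pass above or below $\alpha$ as the diagram prescribes, using at most $N+1$ pieces on which the height is monotone.

The equator cuts $\alpha$ into $2N+1$ pieces, in alternating hemispheres. The interior of each lies in the product of an open hemisphere with its own height interval. That region contains no other part of the knot. So the piece may be replaced by any weakly descending arc in the region with the same endpoints.

Fix a narrow sector of longitudes that misses $\gamma$ and the endpoints of the pieces. Choose each new piece to avoid the pole, to travel east throughout, and to make between one and two turns. Let it descend strictly in the sector and be horizontal elsewhere.

The knot is now a closed braid about the polar axis, with at most $4N+3$ strands. Project to longitude and height, and cut in the sector. The arc $\alpha$ is a descending spiral, so every crossing involves $\gamma$. The strand containing $\gamma$ starts lowest and ends highest. The braid word is therefore a run from the first position to the last, and it freely reduces to a tight word.

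Each monotone piece of $\gamma$ crosses each turn of $\alpha$ at most once, which gives the length bound. ∎

## 5. Webs of least index

**Lemma 9.** If a knot $K$ is the closure of an $n$-braid word of length $\ell$, with $n\ge2$, then $\mathrm{cr}_2(K)\le(2\ell+1)^{n-1}$.

*Proof.* Place $\alpha$ at the start of a strand. Then $\gamma$ is a concatenation of $n$ simple arcs, one for each strand. Make each crossing a packet, and add every foot to $L$.

Let $M_j$ be the largest value of $\nu_L$ during the first $j$ arcs. The two feet of a crossing lie in different arcs. So (8) gives $M_1=1$ and $M_j\le(2\ell+1)M_{j-1}$. All detours are made during the first $n-1$ arcs, so at most $\ell M_{n-1}$ crossings remain. ∎

**Proof of Corollary D.** We use a theorem of Malyutin and Netsvetaev [MN], also stated in [It, §2]. For each $n$ there is $r$ with the following property: if $\beta\in B_n$ exceeds $\Delta^{2r}$ in the Dehornoy order, then every $n$-braid with the same closure is conjugate to $\beta$.

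The permutation of $w_m$ is an $n$-cycle with probability tending to $1/n$. For large $m$ we can therefore choose a value of $w_m$ that has such a permutation and satisfies the conclusion of Theorem B(2). Let $K_m$ be the closure of
$$\beta_m=\Delta^{2(r+m+1)}w_m.$$
It is a knot with crossing number $O(m)$.

Each $\Delta^2\sigma_i^{-1}$ is a positive braid. Thus $\beta_m$ is $\Delta^{2r}$ times a nontrivial positive braid, and the uniqueness theorem applies.

If $K_m$ were the closure of some $\beta'\in B_{n-1}$, it would be the closure of both $\beta'\sigma_{n-1}$ and $\beta'\sigma_{n-1}^{-1}$. These have different exponent sums and are not conjugate. So $K_m$ has braid index $n$.

Every $n$-strand web of $K_m$ comes from a conjugate of $\beta_m$, and hence has length at least $\lambda^m$. Lemmas 8 and 9 give a web of $K_m$ of length $O(m^{2n-2})$. ∎
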